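# A one-page proof that the Kauffman bound is sharp for two-bridge links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng proved that the Kauffman polynomial determines the maximal Thurston–Bennequin number of every two-bridge link. We give a short, elementary proof. The usual alternating diagram becomes a Legendrian front after a local change. The relevant coefficient of its Kauffman polynomial is nonzero because the maps $(\alpha,\gamma)\mapsto(2\alpha-\gamma,\alpha)$ and $(\alpha,\gamma)\mapsto(\alpha,0)$ preserve the inequalities $\alpha>\gamma\ge0$.

## 1. Introduction

Let $K$ be a knot or oriented link. Write $\overline{tb}(K)$ for the maximal Thurston–Bennequin number of a Legendrian representative of $K$ in $(\mathbb R^3,\ker(dz-y\,dx))$, and $F_K(a,x)$ for its Kauffman polynomial.

**Theorem (Ng [8]).** *If $K$ is a two-bridge knot or oriented two-bridge link, then*
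$$\overline{tb}(K)=\operatorname{min-deg}_a F_K(a,x)-1.$$

The inequality $\le$ is Rudolph's Kauffman bound [10], which holds for all links and can be strict. The theorem says that two-bridge links attain it.

### Previous proofs

Ng's proof [8] uses Schubert's classification and a continued fraction algorithm to find a four-cusped front with at least two crossings in every twist region. It then quotes Lickorish's matrix formula for the Kauffman polynomial [7]. A rank-one factorization writes the extreme coefficient as a product, and a Chebyshev-type recursion shows that each factor is nonzero.

More general results are now known. Rutherford [11] proved that a front attains the Kauffman bound exactly when it has an ungraded normal ruling. Together with Ng's construction of fronts from Mondrian diagrams [9], this gives sharpness for all alternating links; see also Tanaka [12]. Kálmán [5] extended this to $+$adequate links. Deducing the two-bridge case from Rutherford's theorem is quick, but the work then lies in that theorem, whose proof is a nested induction over arbitrary fronts with ten subcases.

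### What is new

The contribution of this note is the proof in Section 3. It builds the front and proves that the extreme coefficient is nonzero directly from the skein relation. It uses no continued fractions, classification theorem, quoted formula for the Kauffman polynomial, rulings or adequacy theory.

Two choices make it short.

1. We allow extra cusps and keep the alternating diagram, which is a word in two letters. Then *every* word gives a maximal front. We can therefore induct one crossing at a time, with no conditions on twist regions and no exceptional cases.
2. We follow three ways of closing the left end of the word. For these, each induction step is a curl, a Reidemeister II move, or one fixed skein relation. Setting $x=2$ reduces the nonvanishing to an inequality between two numbers.

Computing with a few tangles in this way is linear skein theory, as in Lickorish [7]. Recursions for the full polynomial of a rational link are also given by Caprau and Urabe [4]. Adding a zigzag at a crossing is a standard device, used for two-bridge links by Baader and Ishikawa [1].

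## 2. Conventions and standard facts

**The Kauffman polynomial** [6]. We use the normalization of [8]. For an oriented diagram $D$ of $K$ with writhe $w(D)$, we have $F_K=a^{w(D)}L_D$. Here $L_D\in\mathbb Z[a^{\pm1},x^{\pm1}]$ is the regular isotopy invariant of unoriented diagrams with these properties:

- $L=1$ for the crossingless circle.
- A positive curl multiplies $L$ by $a^{-1}$, and a negative curl multiplies it by $a$.
- $L_D+L_{D'}=x(L_{D_0}+L_{D_\infty})$, where $D'$ is $D$ with one crossing switched, and $D_0,D_\infty$ are the two smoothings of that crossing.

**Fronts.** A front is a diagram with cusps in place of vertical tangencies, in which the strand of smaller slope is on top at every crossing. It represents a Legendrian link with
$$tb=\text{writhe}-\tfrac12\,\#\{\text{cusps}\}.$$

**The Kauffman bound** [10]. Every oriented link $K$ satisfies $\overline{tb}(K)\le\operatorname{min-deg}_aF_K-1$. We quote this, as does [8].

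**The alternating diagram.** Number four horizontal strands $1,2,3,4$ from the bottom. Let $\sigma_i$ be the crossing of strands $i$ and $i+1$ whose overstrand descends from left to right. It is a positive crossing exactly when its two strands are oriented in the same horizontal direction. Put
$$p=\sigma_2,\qquad n=\sigma_1^{-1}.$$
A *word* means a finite, possibly empty, string of the letters $p$ and $n$. For a word $u$, let $D(u)$ be the diagram obtained by joining $1$ to $2$ and $3$ to $4$ at both ends of the braid $u$.

Every two-bridge link has a diagram $D(u)$. This is the classical alternating 4-plat form ([2], [3, Chapter 12]). The appendix derives it from the 4-plat diagrams with which [8] begins.

## 3. Proof of the theorem

Let $D=D(u)$ be a diagram of $K$, oriented as $K$ is. Let $N=N(u)$ be the number of letters $n$ in $u$.

### Step 1. There is a front for $K$ with $tb=w(D)-N-2$.

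Replace the four caps of $D$ by cusps. The crossings $p$ are already crossings of a front.

At a crossing $n$ the overstrand ascends. Draw it, in local coordinates, as the segment from $(-2,-1)$ to $(2,1)$. By a planar isotopy, draw the understrand as the letter **Z**,
$$(-2,1)\to(1,1)\to(-1,-1)\to(2,-1),$$
and make its two corners into cusps. The strands meet only at the origin. There the overstrand has slope $\frac12$ and the understrand has slope $1$, as a front requires.

The resulting front has writhe $w(D)$ and $2N+4$ cusps, so $tb=w(D)-N-2$.

### Step 2. The coefficient of $a^{-N-1}$ in $L_D$ is nonzero.

It suffices to prove this after setting $x=2$.

There are two crossingless ways to close four strands on the left. Let $A$ join $1$ to $2$ and $3$ to $4$, and let $B$ join $1$ to $4$ and $2$ to $3$.

The tangles $Ap$ and $Bn$ are planar isotopic: each has a single crossing, at which the arc from $2$ to $4$ passes over the arc from $1$ to $3$. The two smoothings of this crossing are $A$ and $B$. Switching it gives a third left end,
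$$C=Ap^{-1}=Bn^{-1}.$$
So the following identities hold for the value of $L(a,2)$, however the diagram is completed on the right:
$$
\begin{aligned}
&Ap=Bn=2A+2B-C &&\text{(skein relation)},\\
&An=a^{-1}A,\qquad Bp=aB &&\text{(curls)},\\
&Cp=A,\qquad Cn=B &&\text{(Reidemeister II)}.
\end{aligned}\tag{1}
$$

For a left end $E$ and a word $v$, let $[Ev]$ be the value of $L(a,2)$ on $Ev$, closed on the right by joining $1$ to $2$ and $3$ to $4$. Attach to $v$ the triple
$$(\alpha,\beta,\gamma)=a^{N(v)+1}\big([Av],\,[Bv],\,[Cv]\big).$$

For the empty word, $[B]=1$, $[C]=a$ and $[Bn]=a^{-1}$, since these are circles with no curl, a negative curl and a positive curl. The first line of (1) then gives $[A]=\frac12(a+a^{-1})-1$. So the initial triple is
$$\big(\tfrac12(1-a)^2,\ a,\ a^2\big).$$
By (1), adding a letter at the left of $v$ changes its triple as follows:
$$
\begin{aligned}
p:\quad(\alpha,\beta,\gamma)&\longmapsto\big(2\alpha+2\beta-\gamma,\ \ a\beta,\ \ \alpha\big),\\
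n:\quad(\alpha,\beta,\gamma)&\longmapsto\big(\alpha,\ \ a(2\alpha+2\beta-\gamma),\ \ a\beta\big).
\end{aligned}\tag{2}
$$

Thus $\alpha,\beta,\gamma$ are always polynomials in $a$, and we may set $a=0$. Then $\beta$ is always $0$, while $(\alpha,\gamma)$ starts at $(\frac12,0)$ and changes by
$$p:\ (\alpha,\gamma)\mapsto(2\alpha-\gamma,\ \alpha),\qquad\qquad n:\ (\alpha,\gamma)\mapsto(\alpha,\ 0).$$
Both maps preserve the inequalities $\alpha>\gamma\ge0$. Hence $\alpha|_{a=0}>0$ for every word. For the word $u$, this number is the coefficient of $a^{-N-1}$ in $[Au]=L_D(a,2)$.

### Conclusion

Step 2, Step 1 and the Kauffman bound give, in that order,
$$\operatorname{min-deg}_aF_K-1\ \le\ w(D)-N-2\ \le\ \overline{tb}(K)\ \le\ \operatorname{min-deg}_aF_K-1.$$
So equality holds throughout. $\qquad\blacksquare$

## 4. Examples

The proof also gives the value $\overline{tb}(K)=w(D)-N-2$, which is the two-bridge case of the formula in [5]. The following values agree with the table in [8]. The polynomial $\alpha$ is computed from (2).

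| Knot | $u$ | $w(D)$ | $N$ | $\alpha=a^{N+1}L_D(a,2)$ | $\overline{tb}$ |
|---|---|---|---|---|---|
| right-handed trefoil | $ppp$ | $3$ | $0$ | $2+2a+3a^2+2a^3$ | $1$ |
| left-handed trefoil | $pnp$ | $-3$ | $1$ | $2+3a+2a^2+2a^3$ | $-6$ |
| figure-eight | $ppnp$ | $0$ | $1$ | $3+6a+7a^2+6a^3+3a^4$ | $-3$ |

## Appendix. The alternating form

We include a proof of this classical fact to show that quoting it hides no work. The standard description of a two-bridge link $K$, which is also the starting point of [8], is a diagram $E\,b\,E'$. Here $b$ is any string in $\sigma_1^{\pm1},\sigma_2^{\pm1}$, and each end is $A$ or $B$ (reflected, on the right). Choose such a diagram with $b$ as short as possible. Since $K$ is nontrivial, $b$ is nonempty.

Let $\Delta=\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. Moving $\Delta^{\pm1}$ past a letter exchanges $\sigma_1$ and $\sigma_2$. An end absorbs $\Delta^{\pm1}$, exchanging $A$ and $B$: after removing a curl,
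$$A\Delta\simeq A\sigma_2\sigma_1\simeq B,\qquad B\Delta\simeq B\sigma_1\sigma_2\simeq A,$$
by the planar isotopies $Ap=Bn$ and $Bn^{-1}=Ap^{-1}$. The same holds on the right.

Suppose that a letter from $\{\sigma_2,\sigma_1^{-1}\}$ is adjacent in $b$ to a letter from $\{\sigma_1,\sigma_2^{-1}\}$. The two letters either cancel or form $(\sigma_i\sigma_j)^{\pm1}=(\Delta\sigma_i^{-1})^{\pm1}$ with $i\ne j$. Cancelling them, or pushing $\Delta^{\pm1}$ into an end, shortens $b$, a contradiction.

So all letters of $b$ lie in one of these two sets. Inserting $\Delta\Delta^{-1}$ and pushing the factors into opposite ends exchanges the sets, so we may assume that $b$ is a word in $p$ and $n$.

If the left end is $B$, then $b$ does not start with $p$, which would be a removable curl. So it starts with $n$, and we replace $Bn$ by $Ap$, keeping the length. Doing the same on the right gives a diagram $D(u)$. $\qquad\blacksquare$
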